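\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\Sup{S^{\uparrow}}
\def\Sdo{S^{\downarrow}}
\def\Rup{\mathcal{R}^{\uparrow}}
\def\Rdo{\mathcal{R}^{\downarrow}}
\def\hRup{\widehat{\mathcal{R}}^{\uparrow}}
\def\hRdo{\widehat{\mathcal{R}}^{\downarrow}}
\def\pup{\pi^{\uparrow}}
\def\pdo{\pi^{\downarrow}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\tod{\stackrel{d}{\longrightarrow}}
\def\eqd{\stackrel{d}{=}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Gaps between order statistics of random walks]{A ladder representation and a criterion for universality in the order statistics of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

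\begin{abstract}
We study the gaps between consecutive order statistics of a random walk. For every increment distribution, we represent each gap as the smallest difference between independent sets of ladder heights. For centered walks with finite variance, we prove that the limit law found by Schehr and Majumdar for Laplace increments holds if and only if the mean of $\re\,(1-\phi)^{-1}$ over $[1,T]$ tends to $1$, where $\phi$ is the characteristic function of a step. The gaps are then jointly asymptotic to independent exponential variables divided by a three-dimensional Bessel process. The condition holds for every density, and fails for some symmetric continuous distributions. The same criterion applies to recurrent walks attracted to strictly stable laws.
\end{abstract}
\maketitle

\section{Introduction}

\quad The ranked values of a random walk are among the simplest order statistics of strongly dependent random variables. The law of a single order statistic has been understood since the work of Wendel \cite{Wendel} and Port \cite{Port}. The gaps between consecutive order statistics live on a much finer scale. They were taken up more recently, first in statistical physics and then in probability.

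\quad Let $S_k=X_1+\cdots+X_k$, $S_0=0$, be a random walk whose increments are independent copies of $X$, with $\PP(X=0)<1$. Let $M_{0,n}\le\cdots\le M_{n,n}$ be the ranked values of $S_0,\ldots,S_n$, and
\[
D_{k,n}:=M_{k,n}-M_{k-1,n}\quad\mbox{for }1\le k\le n.
\]
Pitman and Tang \cite{PT20} proved that as $n\to\infty$ these gaps converge in law to a sequence $(D_k,\,k\ge1)$. We also write $D_{k,\infty}:=D_k$. Throughout, the $\varepsilon_j$ are independent standard exponential variables, $\gamma_r$ is a gamma$(r,1)$ variable, and $R_3$ is a three-dimensional Bessel process started at $0$, with $\chi_3:=R_3(1)$. These are independent of each other and of everything else.

\quad Our starting point is the main theorem of Pitman and Tang \cite[Theorem 1.1]{PT21}, which concerns the Laplace density $\frac12e^{-|x|}$. From a branching description and a squared Bessel description of the order statistics, they obtained
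\begin{gather}
(D_k,\,k\ge1)\eqd\big(\varepsilon_k/S^{\pm\uparrow}_{2k},\,k\ge1\big),\label{eq:branching}\\
\sum_{k\ge1}\PP(D_k>v)z^{k-1}=(\sqrt{1-z}\cosh v+\sinh v)^{-2},\label{eq:LaplaceGF}
\end{gather}
where $S^{\pm\uparrow}$ is a simple random walk conditioned to stay positive. With $\sigma^2:=\EE X^2$, it follows that
\begin{equation}\label{eq:SM}
\frac{\sqrt k}{\sigma}\,D_k\tod\frac{\varepsilon_1}{2\chi_3}\quad\mbox{as }k\to\infty.
\end{equation}
This limit law was discovered by Schehr and Majumdar \cite{SM12}, who conjectured that it is the same for all symmetric continuous increments with finite variance.

\quad Battilana, Majumdar and Schehr \cite{BMS} obtained \eqref{eq:SM} for symmetric Erlang densities. Lacroix-A-Chez-Toine, Majumdar and Schehr \cite{LMS} computed the limit of one gap in the bulk, where $k/n\to u\in(0,1)$, for the Laplace walk, and conjectured that it too is universal. The most general work known to us is that of De Bruyne, Majumdar and Schehr \cite{DMS}. They derived the scaling limit of a single $D_k$ for symmetric densities with characteristic function $1-|t|^\alpha+O(|t|^{2\alpha})$, $1\le\alpha\le2$, by an asymptotic analysis of generating functions in the manner of the physics literature. We are not aware of a rigorous proof for general densities.

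\quad In this paper we extend \eqref{eq:LaplaceGF} to all random walks, and we determine exactly which walks obey \eqref{eq:branching} in the limit of large $k$. The {\em Feller chain} $\Sup$ is the sequence of partial sums of the increments $X_j$ with $S_j>0$, and $\Sdo$ is formed likewise from those with $S_j\le0$. The first $n$ increments supply $N_n^+$ steps to $\Sup$ and $N_n^-$ steps to $\Sdo$. For $n\le\infty$, define the sets of future minima
\[
\Rup_n:=\Big\{\min_{i\le i'\le N_n^+}\Sup_{i'}:\ 1\le i\le N_n^+\Big\},\qquad
\Rdo_n:=\Big\{\min_{l\le l'\le N_n^-}(-\Sdo_{l'}):\ 1\le l\le N_n^-\Big\}.
\]
A hat refers to an independent copy $\widehat S$ of $S$. For $A,B\subset[0,\infty)$, put
\[
d(A,B):=\inf\{y-x:\ x\in A\cup\{0\},\ y\in B,\ y>x\},
\]
and define $d_0(A,B)$ in the same way with $y\ge x$. Let $\tau^+:=\inf\{j\ge1:S_j>0\}$ and $\tau^-:=\inf\{j\ge1:S_j\le0\}$. For $0<z\le1$, let $\mathcal H_z^\pm$ be the set of renewal epochs, after the initial one, of a possibly terminating renewal process with step law $\EE[z^{\tau^\pm};\,\tau^\pm<\infty,\,|S_{\tau^\pm}|\in dx]$. Finally let $\phi(t):=\EE e^{itX}$, and consider the condition
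\begin{equation}\label{eq:C}
\lim_{T\to\infty}\frac1T\int_1^T\re\frac{1}{1-\phi(t)}\,dt=1.\tag{C}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a random walk as above.
\begin{enumerate}[itemsep=3pt]
\item (Ladder representation) For $0\le k<n\le\infty$,
\begin{equation}\label{eq:ladder}
D_{k+1,n}\eqd d\big(\Rdo_k,\hRup_{n-k}\big)\wedge d_0\big(\Rup_k,\hRdo_{n-k}\big).
\end{equation}
Consequently, for $0<z<1$ and $v\ge0$, with independent renewal sets,
\begin{equation}\label{eq:GF}
\sum_{k\ge1}\PP(D_k>v)z^{k-1}=\frac{\PP\big(d(\mathcal H^-_z,\mathcal H^+_1)>v\big)\,\PP\big(d_0(\mathcal H^+_z,\mathcal H^-_1)>v\big)}{1-z}.
\end{equation}
\item (Bessel limit) Assume that $\EE X=0$ and $\sigma^2<\infty$. Then \eqref{eq:SM} holds if and only if \eqref{eq:C} holds. In that case, for all integers $k_1<\cdots<k_r$ depending on $n$ with $k_i/n\to u_i\in(0,\infty)$,
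\begin{equation}\label{eq:Bessel}
\Big(\frac{\sqrt n}{\sigma}D_{k_i},\,1\le i\le r\Big)\tod\Big(\frac{\varepsilon_i}{2R_3(u_i)},\,1\le i\le r\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\quad The $u_i$ need not be distinct, so the ranks in \eqref{eq:Bessel} may be at any distance from each other. Part (2) is a special case of a result for walks satisfying the following assumption.
\begin{itemize}
\item[(A)] There are constants $a_n>0$ with $S_n/a_n\tod Y_1$, where $Y$ is a nondegenerate strictly stable process of index $\alpha\in[1,2]$. If $\alpha=1$, then $\sum_n1/a_n=\infty$.
\end{itemize}
Let $p$ be the density of $Y_1$ at $0$, let $\beta:=1-1/\alpha$, and set
\[
(b_n,c):=\big(n/a_n,\ \alpha\Gamma(\beta)p\big)\ \mbox{ if }\alpha>1,\qquad (b_n,c):=\Big(\sum_{j\le n}1/a_j,\ p\Big)\ \mbox{ if }\alpha=1.
\]
For $\alpha>1$ and $0<u<t$, let $\Lambda_t(u)$ be the local time of $(Y_s,\,s\le t)$ at the level below which this path spends time $u$.

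\begin{theorem}\label{thm:stable}
Assume (A).
\begin{enumerate}[itemsep=3pt]
\item (Criterion) Let $\Lambda$ be the positive random variable whose law is determined by $\gamma_1^\beta\Lambda\eqd c\gamma_2$. Then $b_kD_k\tod\varepsilon_1/\Lambda$ if and only if \eqref{eq:C} holds.
\item (Bulk) Assume $\alpha>1$ and \eqref{eq:C}. If $k_1<\cdots<k_r$ and $k_i/n\to u_i\in(0,1)$, then
\[
(b_nD_{k_i,n},\,1\le i\le r)\tod(\varepsilon_i/\Lambda_1(u_i),\,1\le i\le r).
\]
\item (Edge) Assume $\alpha>1$ and \eqref{eq:C}. As $t\to\infty$, the finite-dimensional laws of $\Lambda_t$ converge to those of a positive process $\Lambda_\infty$ with $\Lambda_\infty(1)\eqd\Lambda$. If $k_1<\cdots<k_r$, $k_i/n\to u_i\in(0,\infty)$, and $m/n\to\infty$ with $m=\infty$ allowed, then
\[
(b_nD_{k_i,m},\,1\le i\le r)\tod(\varepsilon_i/\Lambda_\infty(u_i),\,1\le i\le r).
\]
\end{enumerate}
\end{theorem}

\quad The limit in (1) has tail $\sum_{j\ge0}(j+1)(-cx)^j/\Gamma(1+j\beta)$ if $\alpha>1$, and $(1+cx)^{-2}$ if $\alpha=1$. For symmetric $Y$ these are the laws found in \cite{DMS}. We see that skewness only changes their scale. Part (2) proves the universality conjectured in \cite{LMS}, as convergence in distribution. Transient walks, which are left aside in \cite{DMS}, need no rescaling and no assumption (Proposition \ref{prop:transient}).

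\quad The next corollary shows what \eqref{eq:C} means in examples. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[itemsep=3pt]
\item Under (A), condition \eqref{eq:C} holds if the law of $X$ has no atoms and a nonzero absolutely continuous part. If $X$ has a density, then $b_kD_k$ converges in total variation.
\item If $X+\theta$ is Bernoulli$(\theta)$ with $0<\theta<1$, then \eqref{eq:SM} holds if and only if $q^2\|q\theta\|\to\infty$ as the integer $q\to\infty$.
\item There is a bounded symmetric $X$ without atoms for which \eqref{eq:SM} fails.
\end{enumerate}
\end{corollary}

\quad So the conjecture of Schehr and Majumdar is true for all densities, even without symmetry, but it is false if ``continuous'' only means free of atoms. On the other hand, by Roth's theorem it holds for the two-valued walk in (2) whenever $\theta$ is an algebraic irrational. We do not obtain joint laws for $\alpha=1$, nor results for recurrent walks outside (A) beyond Theorem \ref{thm:main} (1).

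\quad The rearrangement behind \eqref{eq:ladder} is of the kind used to prove the Wendel--Port identity for $M_{k,n}$; see Chaumont \cite{Chaumont}. The additional observation is that the gap can be read from the future minima alone. For the limit theorems, we first show that the points near a fixed level form a Cox process driven by local time. P\`ene, Saussol and Zweim\"uller \cite{PSZ} obtained the corresponding hitting time laws under Cram\'er's condition. The main difficulty is to pass from fixed levels to prescribed ranks, which we do by two rearrangements of the increments. Local time at a quantile also appears in the work of Assaf, Forman and Pitman \cite{AFP}, and Diophantine thresholds for the local statistics of walks on the circle in that of Borda \cite{Borda}.

\quad Section \ref{sc2} collects background. Section \ref{sc3} proves the ladder representation, and Section \ref{sc4} reformulates \eqref{eq:C}. Sections \ref{sc5} and \ref{sc6} prove the limit theorems for $\alpha>1$. Section \ref{sc7} shows that \eqref{eq:C} is necessary and completes the proof of Theorem \ref{thm:main}. Section \ref{sc8} treats Cauchy and transient walks, and Section \ref{sc9} proves Corollary \ref{cor:examples}.

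\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Ladder representation & Sufficiency of \eqref{eq:C} & Necessity of \eqref{eq:C}\\
\hline
Lemma \ref{lem:path}, formula \eqref{eq:four} & Propositions \ref{prop:Cox}, \ref{prop:one}, \ref{prop:Cauchy} & Lemma \ref{lem:ineq}, Proposition \ref{prop:nec}\\
\hline
\end{tabular}

\medskip
Table 1. The principal steps of the proofs.
\end{center}

\section{Background and preliminaries}\label{sc2}

\quad Here we gather what is needed about Feller chains, stable limits and local times. The letter $C$ stands for a positive constant whose value may change.

\subsection{Feller chains}
We call $(\Sup_i,\,0\le i\le N_n^+)$ and $(-\Sdo_l,\,0\le l\le N_n^-)$ the {\em chains at horizon $n$}. Note that $S_n=\Sup_{N_n^+}+\Sdo_{N_n^-}$. An index of the first chain is a {\em record} if all later values up to the horizon are strictly larger. An index of the second chain is a record if no later value is smaller. Thus $0$ is always a record, and $\Rup_n$, $\Rdo_n$ are the sets of values at the other records.

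\quad Let $\pup_i$ be the law of $(S_0,\ldots,S_i)$ restricted to $\{\tau^->i\}$, and $\pdo_l$ the law of $(-S_0,\ldots,-S_l)$ restricted to $\{\tau^+>l\}$. Let $\rho_n$ be the last time at which $S_0,\ldots,S_n$ is minimal. The first part of the next lemma is due to Feller \cite[XII.8]{Feller}, and the second to Tanaka \cite{Tanaka} and Bertoin \cite{Bertoin93}. See also \cite[Section 2]{PT20}.

\begin{lemma}\label{lem:Feller}
\begin{enumerate}[itemsep=3pt]
\item The chains at horizon $n<\infty$ have joint law $\sum_{i+l=n}\pup_i\otimes\pdo_l$. This is also the law of the walk seen forwards and backwards from $(\rho_n,S_{\rho_n})$. In particular $(N_n^-,S_n)\eqd(\rho_n,S_n)$, and $(D_{k,n},\,k\le n)$ has the law of the gaps between the ranked values of the two chains, with the starting point counted once.
\item At horizon $\infty$ the chains are independent, and each has finite length or tends to $\infty$. Their records and record values are distributed as the strict ascending, respectively weak descending, ladder times and absolute ladder heights of $S$. The gaps between their ranked values have the law of $(D_k,\,k\ge1)$.
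\end{enumerate}
\end{lemma}

\subsection{Stable limits}
Let $\psi:=1-\phi$. Say that $X$ is {\em nonarithmetic} if $\psi(t)\ne0$ for $t\ne0$. Since $1-s\phi=1-s+s\psi$,
\begin{equation}\label{eq:s}
|1-s\phi|\ge\max(1-s,\,s|\psi|)\quad\mbox{for }0\le s\le1.
\end{equation}
Also $\psi(t+u)=\psi(t)+\psi(u)-\EE(1-e^{itX})(1-e^{iuX})$ and $\EE|1-e^{itX}|^2=2\re\psi(t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:subadd}
\sqrt{|\psi|}\ \mbox{ and }\ \sqrt{\re\psi}\ \mbox{ are even and subadditive.}
\end{equation}

\quad Under (A) the following facts are standard \cite{Feller, IL}. The sequences $a_n$ and $b_n$ tend to infinity and vary regularly with indices $1/\alpha$ and $\beta$. The process $S_{\lfloor nt\rfloor}/a_n$ converges to $Y$ in the Skorokhod space. The proportions $N_n^\pm/n$ have limit laws concentrated on $(0,1)$. Finally, $n\psi(t/a_n)$ converges locally uniformly to the characteristic exponent of $Y$, so
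\begin{equation}\label{eq:sector}
|\psi|\le C\re\psi\quad\mbox{near }0.
\end{equation}

\quad Let $\overline M_n$ be the largest value of the two chains up to horizon $n$, and $\underline M_n$ their smallest value after horizon $n$.

\begin{lemma}\label{lem:tight}
Under (A), the sequences $\overline M_n/a_n$ and $a_n/\underline M_n$ are tight.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Feller} (1), $\overline M_n\eqd M_{n,n}-M_{0,n}$, which gives the first claim. On $\{N_n^+\ge\delta n\}$, the values of $\Sup$ after horizon $n$ exceed the value at its last infinite-horizon record before $\delta n$. That value has the law of $\max_{j\le\delta n}S_j$, and $\sup_{t\le\delta}Y_t>0$ almost surely. The same applies to $-\Sdo$. Now let $\delta\to0$.
\end{proof}

\quad Let $p_t$ be the density of $Y_t$. For $\alpha>1$, let $r_\lambda(y):=\int_0^\infty e^{-\lambda t}p_t(y)\,dt$, which is bounded and continuous in $y$, with $r_\lambda(0)=p\Gamma(\beta)\lambda^{-\beta}$. For $\alpha=1$ we put $r_\lambda(0):=p$. In both cases
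\begin{equation}\label{eq:c}
\int_0^1r_\lambda(0)\,d\lambda=c.
\end{equation}

\begin{lemma}\label{lem:low}
Assume (A). Then $1/|\psi|$ is not integrable at $0$. Suppose further that $X$ is nonarithmetic, fix $\lambda>0$, and let $s=e^{-\lambda/n}$. Then $\int_{-1}^1|1-s\phi|^{-1}dt=O(b_n)$. Let $h_n$ be uniformly bounded functions with $h_n(t_n)\to h$ whenever $t_n\to0$. Then
\[
\frac1{2\pi b_n}\int_{-1}^1\frac{h_n(t)e^{itx_n}}{1-s\phi(t)}\,dt\longrightarrow h\,r_\lambda(-y),
\]
provided that $x_n\to0=y$, or that $\alpha>1$ and $x_n/a_n\to y$.
\end{lemma}
\begin{proof}
For small $\delta$, the usual proof of the local limit theorem \cite[Chapter 4]{IL} gives $\int_{-\delta}^\delta|\phi|^jdt=O(1/a_j)$ and
\[
\frac{a_j}{2\pi}\int_{-\delta}^\delta e^{itx}\phi(t)^jdt=p_1(-x/a_j)+o(1)\quad\mbox{as }j\to\infty,
\]
uniformly in $x$. Multiply by $s^j/a_j$, sum over $j$, and use regular variation. This proves the claims for $h_n=1$ with $[-\delta,\delta]$ in place of $[-1,1]$, and by \eqref{eq:s} it shows that $1/|\psi|$ is not integrable at $0$. For nonarithmetic $X$, the range $\delta\le|t|\le1$ contributes $O(1)=o(b_n)$ to the integrals for every fixed $\delta$. The general case follows.
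\end{proof}

\subsection{Local time at a quantile}
Let $\alpha>1$. Then $Y$ has jointly continuous local times $L_t^y$, normalized as occupation densities, and $L_t^0>0$ almost surely for $t>0$ \cite[Chapter V]{BertoinBook}. Put $A_t(y):=\int_{-\infty}^yL_t^x\,dx$. By definition $\Lambda_t(u)=L_t^y$ for any solution $y$ of $A_t(y)=u$. If the solution is not unique, then $L_t^y=0$ at all solutions. So $\Lambda_t$ is well defined and continuous on $(0,t)$. We have
\begin{equation}\label{eq:subst}
\int_0^tF(u,\Lambda_t(u))\,du=\int_{\mathbb R}F(A_t(y),L_t^y)L_t^y\,dy=\int_0^tF(A_t(Y_s),L_t^{Y_s})\,ds
\end{equation}
for $F\ge0$, and $\Lambda_t(\cdot)\eqd t^\beta\Lambda_1(\cdot/t)$ by scaling.

\begin{lemma}\label{lem:quantile}
For $0<\lambda<1$ and $v\ge0$,
\[
\EE\exp\big(-v\Lambda_{\varepsilon_1+\varepsilon_2/\lambda}(\varepsilon_1)\big)=\Big(1+cv\,\frac{1-\lambda^{1/\alpha}}{1-\lambda}\Big)^{-2}.
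\]
\end{lemma}
\begin{proof}
Let $H_t:=A_t(0)+\lambda(t-A_t(0))$ and $\Theta_Y(v):=\EE\int_0^\infty e^{-H_t-vL_t^0}dt$. Use the last expression in \eqref{eq:subst}, and split the path at time $s$. The two parts, seen from $Y_s$, are independent copies of $Y$ and $-Y$. So the left side of the lemma equals $\lambda\Theta_Y(v)\Theta_{-Y}(v)$. The identity $1-e^{-vL_t^0}=v\int_0^te^{-v(L_t^0-L_s^0)}dL_s^0$ and the Markov property give
\[
\Theta_Y(0)-\Theta_Y(v)=v\,\Theta_Y(v)\,\EE\int_0^\infty e^{-H_s}dL_s^0=v\,\Theta_Y(v)\int_0^\infty p_s(0)\,\EE[e^{-H_s}\mid Y_s=0]\,ds.
\]
The time spent below $0$ by a stable bridge is uniformly distributed \cite{FG}. Hence the last integral is $\int_0^1r_{x+\lambda(1-x)}(0)\,dx=c(1-\lambda^{1/\alpha})/(1-\lambda)$, and the same value arises for $-Y$. Since $\lambda\Theta_Y(0)\Theta_{-Y}(0)=1$, the formula follows.
\end{proof}

\section{The ladder representation}\label{sc3}

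\quad In this section we prove Theorem \ref{thm:main} (1) and draw two consequences. We begin with a deterministic fact.

\begin{lemma}\label{lem:path}
Let $w$ be a finite or infinite path with $w_0=0$ and chains $P:=w^\uparrow$ and $Q:=-w^\downarrow$, each of which has finite length or tends to $\infty$. Let $\Rup$ and $\Rdo$ be their sets of future minima, as in the introduction. Then
\[
\inf\{w_j:\ w_j>0\}=d(\Rdo,\Rup),\qquad\inf\{-w_j:\ j\ge1,\ w_j\le0\}=d_0(\Rup,\Rdo).
\]
\end{lemma}
\begin{proof}
At each time $w_j=P_i-Q_l$, where $i$ and $l$ are the current indices of the chains. Each step moves only one chain, and after the step the other chain realizes $\min(P_i,Q_l)$. So this minimum is nondecreasing in $j$.

\quad Suppose that $w_j=P_i-Q_l>0$. By monotonicity, $l$ is a record of $Q$. Each $P_{i'}$ with $i'\ge i$ is reached at a time when $w>0$, so it exceeds $Q_l$. Thus $y:=\min_{i'\ge i}P_{i'}$ lies in $\Rup$ and $0<y-Q_l\le w_j$. This proves that $d(\Rdo,\Rup)\le w_j$.

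\quad Conversely, let $i\ge1$ be a record of $P$, reached at a time $j$ when $w_j=P_i-Q_l>0$. Each $Q_{l'}$ with $l'>l$ is reached later, at a time when $w\le0$, so $Q_{l'}\ge\min_{i'\ge i}P_{i'}=P_i$. Therefore a record $l'$ of $Q$ with $Q_{l'}<P_i$ has $l'\le l$. Then $Q_{l'}\le Q_l$, and $P_i-Q_{l'}\ge w_j$. This proves the first identity. For the second, exchange the roles of $P$ and $Q$, and of strict and weak inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $n<\infty$. Order the times $0,\ldots,n$ by the values of $S$, with the later time coming first in case of a tie. Let $J=J_{k,n}$ be the time with exactly $k$ predecessors, so that $S_J=M_{k,n}$. Consider the future $w_j:=S_{J+j}-S_J$, $j\le n-J$, and the past $w'_j:=S_J-S_{J-j}$, $j\le J$. Let $(P,Q)$ and $(P',Q')$ be their chains, of lengths $(i,l)$ and $(i',l')$.

\quad For a fixed time in place of $J$, the future and the past are independent walks, and that time has $l+i'$ predecessors. Summing over the value of $J$ and using Lemma \ref{lem:Feller} (1), we find that $((P',Q),(P,Q'))$ has law
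\begin{equation}\label{eq:four}
\Big(\sum_{i'+l=k}\pup_{i'}\otimes\pdo_l\Big)\otimes\Big(\sum_{i+l'=n-k}\pup_i\otimes\pdo_{l'}\Big).
\end{equation}
That is, $(P',Q)$ and $(P,Q')$ are distributed as the chains of $S$ at horizon $k$ and of $\widehat S$ at horizon $n-k$. Now $D_{k+1,n}$ is the smallest of the positive $w_j$ and the nonnegative $-w'_j$, $j\ge1$. So Lemma \ref{lem:path} gives \eqref{eq:ladder}. For $k\ge1$ it also gives, jointly with \eqref{eq:ladder},
\begin{equation}\label{eq:below}
D_{k,n}\eqd d_0\big(\hRup_{n-k},\Rdo_k\big)\wedge d\big(\hRdo_{n-k},\Rup_k\big).
\end{equation}
As $n\to\infty$, the sets $\hRup_{n-k}$ and $\hRdo_{n-k}$ eventually agree with $\hRup_\infty$ and $\hRdo_\infty$ on each bounded interval. So both identities extend to $n=\infty$.

\quad Let $G(z)$ be an independent variable with $\PP(G(z)=k)=(1-z)z^k$, $k\ge0$. The chains at horizon $G(z)$ have law $(1-z)(\sum_iz^i\pup_i)\otimes(\sum_lz^l\pdo_l)$, so they are independent. Reversing the increments of a chain turns its records into ladder times. Hence $\sum_iz^i\pup_i$ describes a concatenation of any number of reversed ascending ladder excursions, each weighted by $z$ to the power of its length. This shows that $\Rup_{G(z)}\eqd\mathcal H_z^+$, and likewise $\Rdo_{G(z)}\eqd\mathcal H_z^-$. Together with Lemma \ref{lem:Feller} (2), we obtain \eqref{eq:GF}.
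\end{proof}

\quad For the Laplace walk, the ladder heights are standard exponential and independent of the ladder times, and $\EE z^{\tau^\pm}=1-q$ with $q:=\sqrt{1-z}$. So $\mathcal H_1^\pm$ are Poisson processes. Given the spacings $h_i$ of $\mathcal H_z^\mp$, each event in \eqref{eq:GF} has probability $\exp(-v-\sum_i\min(h_i,v))$. The expectation of this is
\[
\frac{qe^{-v}}{1-(1-q)(1+e^{-2v})/2}=\frac{q}{q\cosh v+\sinh v},
\]
and we recover \eqref{eq:LaplaceGF}. For general walks, the following inequality will give the necessity of \eqref{eq:C}.

\begin{lemma}\label{lem:ineq}
For $0<z<1$ and $v>0$, let $\omega_j:=j^{-1}\sum_{i=0}^{j-1}z^i$ and $g:=\sum_{j\ge1}\omega_j\PP(|S_j|\le v)$. Then $g<\infty$ and
\[
\PP(D_{G(z)+1}>v)\le\exp\Big(-\frac g{1+g}\Big).
\]
\end{lemma}
\begin{proof}
Let $0=x_0\le x_1\le\cdots$ and $0=y_0<y_1<\cdots$ be the renewal sequences of $\mathcal H_z^-$ and $\mathcal H_1^+$. Let $m_+(I)$ be the expected number of pairs $(l,i)\ne(0,0)$ with $y_i-x_l\in I$. Define $m_-$ likewise from $\mathcal H_z^+$ and $\mathcal H_1^-$. Both are finite on bounded intervals, since $\mathcal H_z^\pm$ has a geometric number of points. By the time reversal above and Lemma \ref{lem:Feller} (1),
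\[
m_+(I)=\sum_{j\ge1}\EE[z^{N_j^-};\,S_j\in I],\qquad m_-(I)=\sum_{j\ge1}\EE[z^{N_j^+};\,-S_j\in I].
\]

\quad Consider the $j$ cyclic shifts of $X_1,\ldots,X_j$. If $S_j>0$, then for the shift starting after time $i$, the count $N_j^-$ is at most the number of $i'\in\{1,\ldots,j\}$ with $S_{i'}-i'S_j/j<S_i-iS_j/j$. So given $S_j>0$ and its value, $N_j^-$ is stochastically at most uniform on $\{0,\ldots,j-1\}$. The same holds for $N_j^+$ given the value of $S_j\le0$. Write $g=g_++g_-$ for the contributions of $0<S_j\le v$ and $-v\le S_j\le0$. We obtain
\[
m_+((0,v])\ge g_+\ge m_-([-v,0)),\qquad m_-([0,v])\ge g_-\ge m_+([-v,0]).
\]
In particular $g<\infty$.

\quad Call $(l,i)$ good if $0<y_i-x_l\le v$. If there is a good pair, take the least possible $i$, and then the least possible $l$. Every good pair $(l',i')$ has $i'\ge i$. It also has $l'\ge l$, since otherwise $(l',i)$ would be good. So the event that $(l,i)$ is this least pair depends only on $x_0,\ldots,x_l$ and $y_0,\ldots,y_i$. Restarting both renewal sequences there gives
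\[
m_+((0,v])\le\PP\big(d(\mathcal H_z^-,\mathcal H_1^+)\le v\big)\,\big(1+m_+([-v,v])\big).
\]
Hence this probability is at least $g_+/(1+g)$. The same argument, with $[0,v]$ in place of $(0,v]$, gives $\PP(d_0(\mathcal H_z^+,\mathcal H_1^-)\le v)\ge g_-/(1+g)$. Now use \eqref{eq:GF}.
\end{proof}

\quad The second consequence is that the future of $J_{k,n}$ is contiguous to an ordinary walk. We continue $S$ beyond time $n$, and write $\theta_jS:=(S_{j+i}-S_j,\,i\ge0)$.

\begin{lemma}\label{lem:contig}
Assume (A), let $k/n\to u\in(0,1)$, and let $J=J_{k,n}$. Then $n/(n-J+1)$ is tight. If $f_n$ are path functionals with values in $[0,1]$ and $\EE f_n(S)\to0$, then $\EE f_n(\theta_JS)\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:four}, $i'\eqd N_k^+$, $l'\eqd N_{n-k}^-$ and $n-J\ge i\eqd N_{n-k}^+$. The last relation gives the tightness. Given $\theta_jS$, the event $\{J=j\}$ prescribes $i'$ and $l'=j-i'$, and its conditional probability is the product of total masses $|\pup_{i'}||\pdo_{l'}|$. These masses are nonincreasing, and $\sum_{i+l=m}|\pup_i||\pdo_l|=1$. So the product is at most $1/m$ when $i',l'\ge m:=\lceil\delta n\rceil$. Summing over $j$,
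\[
\EE f_n(\theta_JS)\le\PP(N_k^+<m)+\PP(N_{n-k}^-<m)+\frac{n+1}{m}\,\EE f_n(S).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The condition on the characteristic function}\label{sc4}

\quad In this section we assume (A) and turn \eqref{eq:C} into a uniform integrability condition. Say that nonnegative functions $f_n$ are {\em uniformly integrable on $[1,T_n]$} if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{T_n}\int_1^{T_n}(f_n-M)_+\,dt=0.
\]
Consider the condition
\begin{itemize}
\item[(U)] $\PP(S_j=0)=0$ for all $j\ge1$, and $1/|\psi|$ is uniformly integrable on $[1,n]$.
\end{itemize}
If $X$ is arithmetic then $\psi$ is periodic, so both \eqref{eq:C} and (U) fail by Lemma \ref{lem:low} and \eqref{eq:sector}. For the rest of this section $X$ is nonarithmetic.

\begin{lemma}\label{lem:Bohr}
There is a random variable $Z$ in the closed unit disc such that $\phi(T\xi)\tod Z$ as $T\to\infty$, for every random variable $\xi$ with a density. If $\EE|1-Z|^{-1}<\infty$, then
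\begin{equation}\label{eq:ties}
\EE\re\frac1{1-Z}=1+\sum_{j\ge1}\PP(S_j=0).
\end{equation}
\end{lemma}
\begin{proof}
By the Riemann--Lebesgue lemma, $\EE\,\phi(T\xi)^j\overline{\phi(T\xi)}{}^{\,l}=\EE e^{iT\xi(S_j-\widehat S_l)}\to\PP(S_j=\widehat S_l)$. This gives the convergence, and $\EE(1-sZ)^{-1}=\sum_{j\ge0}s^j\PP(S_j=0)$. Let $s\uparrow1$, using \eqref{eq:s} and dominated convergence.
\end{proof}

\quad The next lemma controls the modulus of $1/\psi$ by its real part. For $0\le\zeta<1$, put
\[
e_\zeta(t):=\inf_{1-\zeta\le s\le1}\re\frac1{1-s\phi(t)}.
\]

\begin{lemma}\label{lem:peak}
There are constants $C$ and $M_0$ such that for all $M\ge M_0$, $T\ge1$ and $0\le\zeta<1$,
\[
\int_1^T\Big(\frac1{\zeta+|\psi|}-CM\Big)_+dt\le C\int_1^{T+2}(e_\zeta-M)_+\,dt.
\]
\end{lemma}
\begin{proof}
Fix an integer $m\ge1$. Let $t_0$ minimize $|\psi|$ on $[m,m+1]$, and put $\eta:=\zeta+|\psi(t_0)|$. Let $r$ be the largest number in $[0,1]$ with $\re\psi(r)\le4\eta$. Take $t=t_0+u\in[m,m+1]$ with $\zeta+|\psi(t)|\le1/M_0$. By \eqref{eq:subadd}, $|\psi(u)|\le4|\psi(t)|$. So if $M_0$ is large, then $\eta$, $|u|$ and $r$ are small.

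\quad Put $u':=r+|u|$ and $t':=t_0+u'\in[m,m+2]$. Then $\re\psi(u')\ge4\eta$. By \eqref{eq:subadd} and \eqref{eq:sector}, for $1-\zeta\le s\le1$,
\begin{gather*}
\re(1-s\phi(t'))\ge s\big(\sqrt{\re\psi(u')}-\sqrt\eta\big)^2\ge\tfrac18\re\psi(u'),\\
|1-s\phi(t')|\le\zeta+2|\psi(t_0)|+2|\psi(u')|\le C\re\psi(u').
\end{gather*}
Moreover $\re\psi(u')\le8\eta+2|\psi(u)|\le16(\zeta+|\psi(t)|)$. Hence $(\zeta+|\psi(t)|)^{-1}\le Ce_\zeta(t')$. The map $t\mapsto t'$ is an isometry on each side of $t_0$. Integrate, and sum over $m$.
\end{proof}

\begin{lemma}\label{lem:CU}
Conditions \eqref{eq:C} and (U) are equivalent. Moreover, if $e_{1/n}$ is uniformly integrable on $[1,2b_n]$, then $1/|\psi|$ is uniformly integrable on $[1,n]$.
\end{lemma}
\begin{proof}
Under (U), Lemma \ref{lem:Bohr} shows that $\EE|1-Z|^{-1}<\infty$ and that the limit in \eqref{eq:C} is $\EE\re(1-Z)^{-1}=1$.

\quad Assume \eqref{eq:C}. By Lemma \ref{lem:peak} with $\zeta=0$, the mean of $1/|\psi|$ on $[1,T]$ is bounded. So $\EE|1-Z|^{-1}<\infty$ by Fatou's lemma. For $t$ uniform on $[1,T]$, the positive variable $e_0(t)$ converges in law to $\re(1-Z)^{-1}$, and its mean tends to $1$. By Fatou's lemma and \eqref{eq:ties}, we get $\PP(S_j=0)=0$ for $j\ge1$, and the limit variable has mean $1$. So $e_0$ is uniformly integrable, and Lemma \ref{lem:peak} gives (U).

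\quad For the last claim, Lemma \ref{lem:peak} shows that $f_n:=(1/n+|\psi|)^{-1}$ is uniformly integrable on $[1,b_n+1]$. Suppose that $|\psi(t_0)|\le1/n$ for some $t_0\in[1,b_n]$. By \eqref{eq:subadd}, \eqref{eq:s} and Lemma \ref{lem:low},
\[
\int_{t_0}^{t_0+1}f_n\,dt\ge\frac13\int_0^1f_n\,dt\ge b_n/C.
\]
This contradicts uniform integrability if it occurs for infinitely many $n$. So eventually $1/|\psi|\le2f_n$ on $[1,b_n]$. Since $b_{n+1}\sim b_n\to\infty$, the claim follows.
\end{proof}

\section{The Cox limit at a fixed level}\label{sc5}

\quad In this section we assume (A) and (U), and describe the points of the walk within $O(1/b_n)$ of a given level. Fix a Borel set $B$ with $\PP(X\in B)>0$. For $\lambda>0$ and $s=e^{-\lambda/n}$, let
\[
\mathcal G_nf(x):=\sum_{j\ge1}s^j\,\EE\big[f(b_n(x+S_j));\,X_j\in B\big].
\]
The proof of the next lemma follows the Fourier method for local limit theorems in \cite[Section 10.2]{Breiman}.

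\begin{lemma}\label{lem:Green}
Let $f$ be continuous with compact support, or the indicator of a bounded interval. Then $\limsup_n\sup_x|\mathcal G_nf(x)|<\infty$, and
\[
\mathcal G_nf(x_n)\longrightarrow\PP(X\in B)\,r_\lambda(-y)\int f,
\]
provided that $x_n\to0=y$, or that $\alpha>1$, $|x_n|\to\infty$ and $x_n/a_n\to y$.
\end{lemma}
\begin{proof}
Suppose first that $f$ is integrable and $f(x)=\frac1{2\pi}\int\widehat f(t)e^{itx}dt$, where $\widehat f$ is continuous with compact support. With $\phi_B(t):=\EE[e^{itX};X\in B]$,
\[
\mathcal G_nf(x)=\frac1{2\pi b_n}\int\widehat f(t/b_n)\,e^{itx}\phi_B(t)\,\frac{s}{1-s\phi(t)}\,dt.
\]
This is bounded by Lemma \ref{lem:low}, \eqref{eq:s} and (U). By Lemma \ref{lem:low}, the part $|t|\le1$ has the stated limit.

\quad For the part $|t|>1$, fix $s_0\in(1/2,1)$. When $s\ge s_0$, \eqref{eq:s} gives
\[
\Big|\frac s{1-s\phi}-\frac{s_0}{1-s_0\phi}\Big|\le\min\Big(\frac2{|\psi|},\,\frac{4(1-s_0)}{|\psi|^2}\Big).
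\]
By (U), replacing $s$ by $s_0$ therefore causes an error whose upper limit in $n$ tends to $0$ as $s_0\uparrow1$. After the replacement, this part is within $O(1/b_n)$ of
\[
\sum_{j\ge1}s_0^j\,\EE\big[f(b_n(x_n+S_j));\,X_j\in B\big].
\]
That sum tends to $0$, since $f$ is bounded and vanishes at infinity, and $b_n|x_n+S_j|\to\infty$ almost surely.

\quad The class of functions just treated contains a strictly positive function $h$, such as a sum of two Fej\'er kernels without common zeros. It also contains $h(x)e^{i\theta x}$ for each $\theta$. By L\'evy's continuity theorem, the measures $f\mapsto\mathcal G_nf(x_n)$ converge vaguely to the stated multiple of Lebesgue measure. The bound for general $f$ follows from $|f|\le Ch$.
\end{proof}

\begin{proposition}\label{prop:Cox}
Let $\alpha>1$, $y\in\mathbb R$ and $t>0$. Put
\[
\mu_n:=\frac1n\sum_{1\le j\le nt}\delta_{S_j/a_n},\qquad\xi_n:=\sum_{1\le j\le nt}1(X_j\in B)\,\delta_{b_n(S_j-a_ny)}.
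\]
Then $(\mu_n,\xi_n)\tod(\mu,\xi)$ for the weak and vague topologies respectively. Here $\mu(dx)=L_t^x\,dx$, and given $Y$, $\xi$ is a Poisson process on $\mathbb R$ with constant rate $\PP(X\in B)L_t^y$.
\end{proposition}
\begin{proof}
Let $f,g\ge0$ be continuous, with $f$ compactly supported and $g$ bounded. Put $f_1:=1-e^{-f}$ and
\[
H_t:=\PP(X\in B)L_t^y\int f_1+\int_0^tg(Y_u)\,du.
\]
We must show that $\EE\exp(-\mu_ng-\xi_nf)\to\EE e^{-H_t}$. The exponential equals $\prod_{j\le nt}(1-V'_j)$, where $0\le V_j'\le1$ and $V_j'=(1+O(1/n))V_j$ uniformly, with
\[
V_j:=1(X_j\in B)f_1(b_n(S_j-a_ny))+n^{-1}g(S_j/a_n).
\]
By the Bonferroni inequalities, it suffices to show that $\EE e^{H_t}<\infty$, and that for each $r\ge1$,
\begin{equation}\label{eq:moments}
\EE\sum_{1\le j_1<\cdots<j_r\le nt}V_{j_1}\cdots V_{j_r}\longrightarrow\frac{\EE H_t^r}{r!}.
\end{equation}

\quad Both sides are nondecreasing in $t$. By the Markov property, as in Kac's moment formula \cite{FP}, their Laplace--Stieltjes transforms in $t$ are $\mathcal K_n^r1(0)$ and $\mathcal K^r1(0)$. Here, with $\EE_x$ referring to the walk started at $x$,
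\begin{align*}
\mathcal K_nF(x)&:=\sum_{j\ge1}e^{-\lambda j/n}\,\EE_x[V_jF(S_j)],\\
\mathcal KF(x)&:=\PP(X\in B)\,r_\lambda(y-x)F(y)\int f_1+\int r_\lambda(x'-x)g(x')F(x')\,dx'.
\end{align*}
The norm of $\mathcal K$ is less than $1$ for large $\lambda$, so $\EE e^{H_t}<\infty$.

\quad Write $F_n\rightsquigarrow F$ if the $F_n$ are uniformly bounded, $F$ is bounded and continuous, and $F_n(x_n)\to F(x)$ whenever $x_n/a_n\to x$ and $|x_n-a_ny|$ tends to $0$ or to $\infty$. We claim that this implies $\mathcal K_nF_n\rightsquigarrow\mathcal KF$. Indeed $F_n\to F(y)$ uniformly within $O(1/b_n)$ of $a_ny$, so Lemma \ref{lem:Green} handles the first term of $V_j$. For the second term, use dominated convergence and the fact that $(x_n+S_{\lceil nu\rceil})/a_n\tod x+Y_u$, which differs from $y$ almost surely.

\quad The starting point $x_n=0$ is admissible, so $\mathcal K_n^r1(0)\to\mathcal K^r1(0)$ for all $\lambda>0$. The continuity theorem for Laplace transforms gives \eqref{eq:moments}.
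\end{proof}

\section{Gaps at prescribed ranks}\label{sc6}

\quad In this section we assume (A) with $\alpha>1$, and (U). In particular, the values of the walk are almost surely distinct. Our aim is Theorem \ref{thm:stable} (2) and (3). Take $t=1$ in the definition of $\mu_n$ and $\mu$, and put
\[
\mathbf D_k:=(b_nD_{k+j,n},\,j\in\mathbb Z),\qquad\mathbf E(u):=(\varepsilon_j/\Lambda_1(u),\,j\in\mathbb Z),
\]
where undefined gaps are set to $0$.

\quad A {\em test function} is a nonnegative bounded Lipschitz function $\Phi(\nu,e)$ of a probability measure $\nu$ on $\mathbb R$, with the bounded Lipschitz metric, and of finitely many coordinates $e_{-\ell},\ldots,e_\ell$. It is required to vanish if one of these coordinates exceeds some $K$. Write
\[
\Phi_k:=\Phi(\mu_n,\mathbf D_k),\qquad\overline\Phi(u):=\EE\Phi(\mu,\mathbf E(u)),\qquad K_0:=(\ell+1)K,
\]
with $\Phi(\mu,\mathbf E(u))=0$ if $\Lambda_1(u)=0$. Then $\overline\Phi$ is continuous on $(0,1)$. We use the following locality property. Suppose that two paths differ at no more than $m$ times. Suppose also that they have the same points within $K_0/b_n$ of a common point, whose rank is $k$ in the first path and $k'$ in the second. Then
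\begin{equation}\label{eq:local}
\Phi_k(\mbox{first path})\le\Phi_{k'}(\mbox{second path})+O(m/n).
\end{equation}

\quad We first prove convergence on average over the rank.

\begin{lemma}\label{lem:average}
If $g$ is a continuous probability density with compact support in $(0,1)$, then $n^{-1}\sum_kg(k/n)\,\EE\Phi_k\to\int g(u)\overline\Phi(u)\,du$.
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ also vanishes when one of its coordinates $e_j$ is close to $0$. Let $k(y):=\#\{0\le j\le n:S_j\le a_ny\}$. The set $\{y:k(y)=k\}$ has length $b_nD_{k,n}/n$, so
\[
\frac1n\sum_kg(k/n)\Phi_k=\int_{\mathbb R}g(k(y)/n)\,\frac{\Phi_{k(y)}}{b_nD_{k(y),n}}\,dy.
\]
Fix $y\ne0$ and apply Proposition \ref{prop:Cox} with $B=\mathbb R$. We have $k(y)/n=\mu_n(-\infty,y]+O(1/n)$, and $\mathbf D_{k(y)}$ lists the gaps of $\xi_n$ around the origin. The integrand is bounded, and is given by a function of $(\mu_n,\xi_n)$ which is almost surely continuous at the limit. In a Poisson process of rate $L$ these gaps are independent and exponential, except that the one covering the origin has density $L^2xe^{-Lx}$. So the expectation of the integrand tends to
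\[
\EE\big[g(A_1(y))\,L_1^y\,\Phi(\mu,(\varepsilon_j/L_1^y))\big].
\]
Fatou's lemma and \eqref{eq:subst} show that the lower limit in the lemma is at least $\int g\overline\Phi$.

\quad By \eqref{eq:subst}, $\Lambda_1(u)>0$ for almost every $u$. So $\int g\overline\Phi$ is the integral of $\Phi$ against a probability measure under which the $e_j$ lie in $(0,\infty)$. The total mass $n^{-1}\sum_kg(k/n)$ tends to $1$. By the portmanteau theorem, the lower bounds imply weak convergence, and the lemma follows for all test functions.
\end{proof}

\quad The first rearrangement changes the rank of a point without disturbing its neighbours.

\begin{lemma}\label{lem:shift}
If $k/n$ and $k'/n$ both tend to $u\in(0,1)$, then $\EE\Phi_k-\EE\Phi_{k'}\to0$.
\end{lemma}
\begin{proof}
Let $h:=k'-k$, and choose $m\to\infty$ with $h=o(m)$ and $m=o(n)$. Moving the last $|h|$ increments of an $m$-step walk to the front preserves its law and its endpoint. It increases $\rho_m$ by $|h|$, unless the old value exceeds $m-|h|$ or the new value is less than $|h|$. Both exceptions have probability $o(1)$. By Lemma \ref{lem:Feller} (1), the laws of $(N_m^-+h,S_m)$ and $(N_m^-,S_m)$ are thus at total variation distance $o(1)$.

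\quad So there is a coupling $(w,\widetilde w)$ of two $m$-step walks such that, with probability tending to $1$,
\begin{enumerate}
\item[(i)] $\widetilde w_m=w_m$ and $N_m^-(\widetilde w)=N_m^-(w)+h$;
\item[(ii)] $|w_j|>K_0/b_n$ and $|\widetilde w_j|>K_0/b_n$ for $1\le j\le m$.
\end{enumerate}
For (ii), Lemma \ref{lem:Green} gives $\limsup_n\sum_{j\le m}\PP(|S_j|\le K_0/b_n)\le2eK_0r_\lambda(0)$ for every $\lambda$, and $r_\lambda(0)\to0$ as $\lambda\to\infty$. Let $\mathcal E$ be the event that (i) and (ii) hold.

\quad For $0\le j\le n-m$, build two walks $S^j$ and $\widetilde S^j$. Their increments with indices $j+1,\ldots,j+m$ are those of $w$ and $\widetilde w$ respectively. Their other increments are common, and independent of $(w,\widetilde w)$. On $\mathcal E\cap\{J_{k,n}(S^j)=j\}$ we have $J_{k',n}(\widetilde S^j)=j$, and \eqref{eq:local} applies. Summing over $j$, with $J=J_{k,n}$ and $f_n(w):=\PP(\mathcal E^c\mid w)$,
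\[
\EE\Phi_k\le\EE\Phi_{k'}+O(m/n)+C\,\PP(J>n-m)+C\,\EE f_n(\theta_JS).
\]
The error terms tend to $0$ by Lemma \ref{lem:contig}. Exchanging $k$ and $k'$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:one}
If $k/n\to u\in(0,1)$, then $\Lambda_1(u)>0$ almost surely, and $(\mu_n,\mathbf D_k)\tod(\mu,\mathbf E(u))$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:shift} holds for all sequences of ranks, so
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\max_{|k'-k|\le\delta n}|\EE\Phi_{k'}-\EE\Phi_k|=0.
\]
Applying Lemma \ref{lem:average} with $g$ concentrated near $u$, we get $\EE\Phi_k\to\overline\Phi(u)$ for every test function.

\quad It remains to prove that the rescaled gaps are tight. Let $K_n\to\infty$ and $\delta>0$. By Proposition \ref{prop:Cox} with $y=0$, the probability that $S$ avoids $(0,K_n/b_n]$ up to time $\delta n$ tends to $0$. Lemma \ref{lem:contig} transfers this to $\theta_JS$, and letting $\delta\to0$ gives $\PP(b_nD_{k+1,n}>K_n)\to0$. This is the required tightness, and it forces $\PP(\Lambda_1(u)>0)=1$.
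\end{proof}

\quad The second rearrangement changes one rank by $1$, while fixing the lower order statistics.

\begin{lemma}\label{lem:unit}
Let $k/n\to u\in(0,1)$ and $k-k'\to\infty$. Let $F_n$ be a function of $(M_{0,n},\ldots,M_{k',n})$ with values in $[0,1]$. Then $\EE[F_n\Phi_k]\le\EE[F_n\Phi_{k-1}]+o(1)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:one}, $b_n(M_{k,n}-M_{k',n})\to\infty$ in probability. Choose $K_n\to\infty$ so slowly that $K_n=o(b_n)$ and the event $\mathcal E:=\{M_{k',n}<M_{k,n}-K_n/b_n\}$ has probability tending to $1$. Put $I:=[-K_n/b_n,-K_0/b_n)$ and $I':=(K_0/b_n,\infty)$. Exchanging $X_i$ and $X_{i+1}$ moves the single point $S_i$ to $S_i^*:=S_{i-1}+X_{i+1}$. Define
\begin{align*}
U_j&:=\{j<i<n:\ S_i-S_j\in I,\ S_i^*-S_j\in I'\},\\
U_j^*&:=\{j<i<n:\ S_i^*-S_j\in I,\ S_i-S_j\in I'\}.
\end{align*}
We claim that for $J=J_{k,n}$,
\begin{equation}\label{eq:balance}
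|U_J|\to\infty\quad\mbox{and}\quad|U_J^*|/|U_J|\to1\quad\mbox{in probability}.
\end{equation}

\quad Let $U(m)$ and $U^*(m)$ count the indices $1\le i\le m$ that satisfy the conditions defining $U_0$ and $U_0^*$. By Proposition \ref{prop:Cox} with $y=0$ and $B=(-\infty,0]$, the number of $i\le\delta n$ with $S_i\in I$ and $X_i\le0$ tends to infinity in probability. Fix $x>0$ with $\PP(X>x)>0$. The increments that follow these successive stopping times are independent copies of $X$. For large $n$, if such an increment exceeds $x$ then $S_i^*\in I'$. Hence $U(\delta n)\to\infty$ in probability for every $\delta>0$.

\quad Next fix a parity, and condition on the unordered pairs $\{X_i,X_{i+1}\}$ for $i$ of that parity, and on $X_1$ if it is unpaired. This determines which $i$ of that parity are counted by $U$ or $U^*$. Independent fair coins decide by which of the two they are counted. By the strong law of large numbers, applied to both parities, the variables
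\[
\sup_m\Big(|U(m)-U^*(m)|-\eta\,\big(U(m)+U^*(m)\big)\Big)
\]
are tight in $n$ for every $\eta>0$. Lemma \ref{lem:contig} transfers both conclusions to $\theta_JS$, and \eqref{eq:balance} follows.

\quad Now suppose that $\mathcal E$ holds, $J=j$ and $i\in U_j$, and exchange $X_i$ and $X_{i+1}$. In the new path, $S_j$ has rank $k-1$ and $i\in U_j^*$. The size of $U_j^*$ grows by at most $3$, since only the indices $i-1,i,i+1$ are affected. The value of $F_n$ is unchanged, and \eqref{eq:local} applies with $m=1$. The exchange preserves the law of the walk, so
\begin{align*}
\EE\Big[F_n\Phi_k\frac{|U_J|}{|U_J^*|+3};\,\mathcal E\Big]
&=\sum_{j,i}\EE\Big[\frac{F_n\Phi_k}{|U_j^*|+3};\,\mathcal E,\,J_{k,n}=j,\,i\in U_j\Big]\\
&\le\sum_{j,i}\EE\Big[\frac{F_n\Phi_{k-1}+O(1/n)}{|U_j^*|};\,J_{k-1,n}=j,\,i\in U_j^*\Big].
\end{align*}
The last sum is at most $\EE[F_n\Phi_{k-1}]+O(1/n)$. We conclude by \eqref{eq:balance}.
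\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable} (2)]
By Lemma \ref{lem:CU}, (U) holds. Passing to a subsequence, we may suppose that each $k_{i+1}-k_i$ is constant or tends to infinity. Ranks at constant distance belong to the same sequence $\mathbf D_k$. So it is enough to show that if all the differences tend to infinity, then
\begin{equation}\label{eq:arrays}
(\mu_n,\mathbf D_{k_1},\ldots,\mathbf D_{k_r})\tod(\mu,\mathbf E^1,\ldots,\mathbf E^r),
\end{equation}
where given $\mu$ the $\mathbf E^i$ are independent and distributed as $\mathbf E(u_i)$.

\quad By Proposition \ref{prop:one}, the left side is tight, and in any subsequential limit each pair $(\mu,\mathbf E^i)$ has the right law. Let $F$ be a continuous function of finitely many coordinates of $\mathbf E^1,\ldots,\mathbf E^{r-1}$, with values in $[0,1]$. Apply Lemma \ref{lem:unit} with $k=k_r$ and $k'=\lfloor(k_{r-1}+k_r)/2\rfloor$. It shows that the measure $\EE[F;(\mu,\mathbf E^r)\in\cdot\,]$ is dominated by its image under a shift of the sequence $\mathbf E^r$. The two measures have the same mass, so they are equal. Averaging over shifts and using the law of large numbers,
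\[
\EE[F\,\Phi(\mu,\mathbf E^r)]=\EE\big[F\,\EE[\Phi(\mu,\mathbf E^r)\mid\mu]\big].
\]
So given $\mu$, the sequence $\mathbf E^r$ is independent of the others. Induction on $r$ gives \eqref{eq:arrays}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable} (3)]
Fix an integer $\ell>\max_iu_i$, and realize the gaps at all horizons from one pair of Feller chains. On the event $\{\overline M_{\ell n}<\underline M_{\lfloor tn\rfloor}\}$, the lowest $\ell n$ gaps are the same at all horizons in $[\lfloor tn\rfloor,\infty]$. By Lemma \ref{lem:tight}, the lower limit in $n$ of the probability of this event is $1-\delta(t)$, where $\delta(t)\to0$ as $t\to\infty$.

\quad By \eqref{eq:arrays} and scaling, the gaps around ranks $nu_i$ at horizon $\lfloor tn\rfloor$, multiplied by $b_n$, converge in law to an array $(\varepsilon_{i,j}/\Lambda_t(u_i))_{i,j}$. Total variation distance is lower semicontinuous under weak convergence. So the laws of these arrays for $t$ and for $t'>t$ are within $\delta(t)$ of each other. The array determines $(\Lambda_t(u_i))_i$ by the law of large numbers. Hence this vector converges in total variation to a positive limit $(\Lambda_\infty(u_i))_i$. Comparing horizon $m$ with horizon $\lfloor tn\rfloor$, and letting $t\to\infty$, gives the convergence of the gaps.

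\quad By scaling, $\Lambda_\infty(u)\eqd u^\beta\Lambda_\infty(1)$. Letting $\lambda\to0$ in Lemma \ref{lem:quantile} gives $\gamma_1^\beta\Lambda_\infty(1)\eqd c\gamma_2$. This relation determines the law of $\Lambda_\infty(1)$, by Mellin transforms.
\end{proof}

\quad Note that $\Lambda_\infty$ depends only on $Y$. It exists for every $Y$, since the walk with $X=Y_1$ satisfies (U).

\section{Necessity of the condition}\label{sc7}

\quad In this section we show that the limit law of a single gap forces \eqref{eq:C}. The idea is that a failure of (U) produces too many very small gaps.

\begin{proposition}\label{prop:nec}
Assume (A). If $b_kD_k\tod\varepsilon_1/\Lambda$, then \eqref{eq:C} holds.
\end{proposition}
\begin{proof}
The limit has no atoms and $b_k\to\infty$, so $X$ is nonarithmetic. Take $z=e^{-1/n}$. Then $G(z)/n\tod\gamma_1$, so $b_nD_{G(z)+1}\tod\varepsilon_1/(c\gamma_2)$, whose tail at $v$ is $(1+cv)^{-2}\ge e^{-2cv}$. From now on let $v<\min(1,1/(2c))$. Lemma \ref{lem:ineq} gives
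\[
\limsup_{n\to\infty}\sum_{j\ge1}\omega_j\,\PP(b_n|S_j|\le v)\le\frac{2cv}{1-2cv}.
\]
Let $\Delta(x):=(1-|x|)_+=\int_0^11(|x|\le y)\,dy$. Applying the last bound at $yv$ and integrating over $y$,
\[
\limsup_{n\to\infty}\frac1v\sum_{j\ge1}\omega_j\,\EE\Delta(b_nS_j/v)\le\frac c{1-2cv}.
\]
The Fourier transform of $\Delta$ is $\widehat\Delta(t)=(2\sin(t/2)/t)^2$, and $\omega_j\ge\int_0^1e^{-\lambda j/n}d\lambda$. So with
\[
\bar e_n(t):=\int_0^1\re\frac1{1-e^{-\lambda/n}\phi(t)}\,d\lambda\ \ge\ e_{1/n}(t),
\]
the upper limit of $\frac1{2\pi b_n}\int\widehat\Delta(vt/b_n)(\bar e_n(t)-1)\,dt$ is at most $c/(1-2cv)$. By Lemma \ref{lem:low}, Fatou's lemma and \eqref{eq:c}, the part $|t|\le1$ has lower limit at least $c$. Therefore
\begin{equation}\label{eq:high}
\limsup_{n\to\infty}\frac1{\pi b_n}\int_1^\infty\widehat\Delta(vt/b_n)(\bar e_n(t)-1)\,dt\le\frac{2c^2v}{1-2cv}.
\end{equation}

\quad The weight $\widehat\Delta(vt/b_n)/(\pi b_n)$ has integral $1/v$ over $(0,\infty)$, and $\widehat\Delta(vt/b_n)\ge1/2$ for $t\le2b_n$. So the mean of $\bar e_n$ on $[1,2b_n]$ is bounded. By Lemma \ref{lem:peak}, so is the mean of $(1/n+|\psi|)^{-1}$ on $[1,b_n]$. Hence $\EE|1-Z|^{-1}<\infty$, and in particular $\PP(Z=1)=0$.

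\quad As a function of $\phi$, $\bar e_n$ converges to $\re(1-\phi)^{-1}$ locally uniformly away from $\phi=1$. Write $\bar e_n=\min(\bar e_n,M)+(\bar e_n-M)_+$ in \eqref{eq:high}. By Lemma \ref{lem:Bohr}, the contribution of $\min(\bar e_n,M)-1$ converges to $v^{-1}(\EE\min(\re(1-Z)^{-1},M)-1)$. Letting $M\to\infty$ and using \eqref{eq:ties},
\[
\frac1v\sum_{j\ge1}\PP(S_j=0)+\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{2\pi b_n}\int_1^{2b_n}(\bar e_n-M)_+\,dt\le\frac{2c^2v}{1-2cv}.
\]
Letting $v\to0$, we see that $\PP(S_j=0)=0$ for all $j\ge1$, and that $e_{1/n}$ is uniformly integrable on $[1,2b_n]$. Lemma \ref{lem:CU} now gives (U), and hence \eqref{eq:C}.
\end{proof}

\quad This completes the proof of Theorem \ref{thm:stable} for $\alpha>1$. We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Assumption (A) holds with $Y$ a standard Brownian motion, $a_n=\sigma\sqrt n$ and $b_n=\sqrt n/\sigma$. By Theorem \ref{thm:stable}, it only remains to show that $\Lambda_\infty$ has the finite-dimensional laws of $2R_3$. We may check this on the Laplace walk, for which $\sigma^2=2$ and \eqref{eq:C} is clear. By Pitman \cite{Pitman75}, $S^{\pm\uparrow}_{2\lfloor nu\rfloor}/\sqrt{2n}$ converges in law to $R_3(u)$ as a process. So \eqref{eq:branching} shows that the rescaled gaps around ranks $nu_i$ converge to the array $(\varepsilon_{i,j}/(2R_3(u_i)))_{i,j}$. This array determines its rates, and the result follows.
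\end{proof}

\section{Cauchy and transient walks}\label{sc8}

\quad In these two cases, the neighbours of an order statistic are visited close to it in time, and the limit can be read directly from \eqref{eq:ladder}. Take one upward and one downward chain, either from independent walks at any horizons, or from one walk at one finite horizon. Call a pair of their records $(i,l)$ {\em $v$-close} if the two values differ by at most $v$, and call $i+l$ its {\em age}.

\begin{lemma}\label{lem:pairs}
The expected number of $v$-close pairs of age $j$ is at most $\PP(|S_j|\le v)$.
\end{lemma}
\begin{proof}
Cutting a chain at a record splits it into two chains of the same kind. Consider one walk at horizon $n$. By Lemma \ref{lem:Feller} (1), the law of the initial parts of lengths $i$ and $l$, restricted to the event that both are records, is $1(i+l\le n)\,\pup_i\otimes\pdo_l$. Taking $i=0$ or $l=0$ gives the corresponding law for a single chain. The resulting upper bound extends to horizon $\infty$ by Fatou's lemma. So in all cases the joint law is at most $\pup_i\otimes\pdo_l$. Sum over $i+l=j$ and use Lemma \ref{lem:Feller} (1) again.
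\end{proof}

\begin{proposition}\label{prop:transient}
Let $S$ be any transient random walk. As $k\to\infty$ and $n-k\to\infty$, with $n=\infty$ allowed, for each $v\ge0$,
\[
\PP(D_{k,n}>v)\longrightarrow\PP\big(S_j\notin(0,v]\mbox{ for all }j\ge1\big)\,\PP\big(-S_j\notin[0,v]\mbox{ for all }j\ge1\big).
\]
\end{proposition}
\begin{proof}
Ignoring the pairs of age greater than $m$ in \eqref{eq:ladder} changes the probability by at most $2\sum_{j>m}\PP(|S_j|\le v)$, at any horizons. By transience this tends to $0$ as $m\to\infty$. For fixed $m$, the records up to $m$ are eventually those of the infinite horizon. So the limit is obtained by taking both horizons infinite. The four chains are then independent, and Lemma \ref{lem:path} identifies the two factors.
\end{proof}

\quad The following proposition completes the proof of Theorem \ref{thm:stable}.

\begin{proposition}\label{prop:Cauchy}
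Assume (A) with $\alpha=1$, and \eqref{eq:C}. Then $\PP(b_kD_k>v)\to(1+pv)^{-2}$ for $v>0$.
\end{proposition}
\begin{proof}
The limit in Lemma \ref{lem:Green} does not depend on $\lambda$. So for every bounded interval $I$, every $t>0$ and every $x_n\to0$,
\begin{equation}\label{eq:CauchyGreen}
\sum_{1\le j\le tn}\PP(b_n(x_n+S_j)\in I)\longrightarrow p|I|.
\end{equation}
Let $h_n$ be the probability that $S$ visits $(0,v/b_n]$ by time $n$. Decompose at the first visit. By \eqref{eq:CauchyGreen}, the expected number of visits is at most $h_n(1+pv+o(1))$ by time $n$, and at least $h_n(1+pv+o(1))$ by time $2n$. Both expectations tend to $pv$, so $1-h_n\to(1+pv)^{-1}$. The same holds for visits of $-S$ to $[0,v/b_n]$ at times $j\ge1$.

\quad By \eqref{eq:CauchyGreen}, we can choose $m\to\infty$ with $m=o(n)$ such that $\sum_{m<j\le tn}\PP(b_n|S_j|\le v)\to0$ for every $t$. Take the infinite-horizon records $i\ge1$ of $\widehat S^\uparrow$ and $l\ge0$ of $-\Sdo$. Let $\mathcal E$ be the event that some such pair has $i+l\le m$ and $0<\widehat S^\uparrow_i+\Sdo_l\le v/b_n$. Let $\mathcal E'$ be the corresponding event for the other two chains, with the weak inequality. Then $\mathcal E$ and $\mathcal E'$ are independent.

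\quad Consider the $(v/b_n)$-close pairs in \eqref{eq:ladder}, with horizons $n$ and $\infty$.
\begin{itemize}[itemsep=3pt]
\item Choose $m'$ with $m=o(m')$ and $m'=o(n)$. With probability tending to $1$ we have $N_{m'}^\pm\ge m$ and, by Lemma \ref{lem:tight}, $\overline M_{m'}<\underline M_n$. The records up to $m$ are then the same at horizons $n$ and $\infty$.
\item By Lemma \ref{lem:pairs}, the probability of a close pair with age in $(m,tn]$ tends to $0$.
\item A close pair of age greater than $tn$ involves a value of the chains of $\widehat S$ after horizon $\lfloor(t-1)n\rfloor$ that is at most $\overline M_n+v/b_n$. By Lemma \ref{lem:tight}, the upper limit of its probability tends to $0$ as $t\to\infty$.
\end{itemize}
Hence $\PP(b_nD_{n+1}>v)=\PP(\mathcal E^c)\PP(\mathcal E'^c)+o(1)$.

\quad The first two points also apply to the two chains of $S$ at horizon $n$, and at infinite horizon these have the same law as $(\widehat S^\uparrow,-\Sdo)$. So Lemma \ref{lem:path} gives $\PP(\mathcal E)=h_n+o(1)$. The event $\mathcal E'$ is treated in the same way.
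\end{proof}

\section{Densities and examples}\label{sc9}

\quad In this last section we prove the three parts of Corollary \ref{cor:examples}.

\begin{proof}[Proof of Corollary \ref{cor:examples} (1)]
Under the first hypothesis, $\PP(S_j=0)=0$ for $j\ge1$, and $\sup_{t\ge1}|\phi(t)|<1$. So (U) holds.

\quad Suppose that $X$ has a density. Then so do the ladder heights. Translating $\hRup_\infty$ and $\hRdo_\infty$ by $\eta>0$ amounts to translating their first steps. This changes their joint law by at most some $\omega(\eta)$ in total variation, where $\omega(\eta)\to0$ as $\eta\to0$. On the event that the right side of \eqref{eq:below} exceeds $\eta$, the translation increases the right side of \eqref{eq:ladder} by exactly $\eta$, almost surely. So the laws of $D_{k+1}$ and $D_{k+1}+\eta$ are within $\omega(\eta)+\PP(D_k\le\eta)$ of each other.

\quad Let $V$ be an independent uniform variable on $[0,\delta]$. It follows that $b_kD_{k+1}$ and $b_kD_{k+1}+V$ are within $\PP(\varepsilon_1/\Lambda\le\delta)+o(1)$ in total variation. By weak convergence and Scheff\'e's lemma, the second variable converges in total variation to $\varepsilon_1/\Lambda+V$. Since $\varepsilon_1/\Lambda$ has a density, we conclude by letting $\delta\to0$.
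\end{proof}

\quad For the other two parts, we note that if $\EE X=0$ and $\sigma^2<\infty$, then
\begin{equation}\label{eq:t2}
\mbox{(U) implies }\ t^2|\psi(t)|\to\infty\ \mbox{ as }t\to\infty.
\end{equation}
Indeed, suppose that $t^2|\psi(t)|\le C$ along a sequence $t\to\infty$. By \eqref{eq:subadd}, $|\psi|\le(2C+\sigma^2)/t^2$ on $[t,t+1/t]$. The integral of $1/|\psi|$ over this interval is at least $t/(2C+\sigma^2)$, contrary to (U).

\begin{proof}[Proof of Corollary \ref{cor:examples} (2)]
For integer $q$ and $|u|\le\pi$, we have $\phi(2\pi q+u)=e^{-2\pi iq\theta}\phi(u)$. Also $1-|\phi(u)|\ge u^2/C$ and $|\psi(u)|\le Cu^2$. Therefore
\[
|\psi(2\pi q+u)|\asymp\|q\theta\|+u^2.
\]
So the Diophantine condition is necessary by \eqref{eq:t2}. Conversely, assume it. Then $\theta$ is irrational, so $S_j\ne0$ for $j\ge1$. Integrating over $u$, we see that (U) follows from
\begin{equation}\label{eq:dioph}
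\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\sum_{1\le q\le N}\|q\theta\|^{-1/2}\,1(\|q\theta\|\le\eta)=0.
\end{equation}

\quad By Dirichlet's theorem, there are coprime integers $P$ and $1\le Q\le2N$ with $|Q\theta-P|\le1/(2N)$. Moreover $Q\to\infty$ as $N\to\infty$. If $q\le N$ is not a multiple of $Q$, then $\|q\theta\|\ge\frac12\|qP/Q\|$. Each residue class modulo $Q$ contains at most $3N/Q$ of the integers $q\le N$. So these $q$ contribute to the sum at most
\[
\frac{6N}Q\sum_{1\le l\le2\eta Q}(2Q/l)^{1/2}\le24N\sqrt\eta.
\]
For the multiples $q=lQ\le N$ we have $\|q\theta\|=l\|Q\theta\|$. There are none unless $Q\le N$, and then they contribute at most
\[
2(N/Q)^{1/2}\|Q\theta\|^{-1/2}\le2N(Q^2\|Q\theta\|)^{-1/2}=o(N).
\]
This proves \eqref{eq:dioph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples} (3)]
Let $Q_i:=2^{2^i}$ and $X:=\sum_{i\ge1}\pm1/Q_i$, with independent fair signs. This variable is bounded and symmetric. It has no atoms, since distinct sequences of signs give distinct sums. We have
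\[
\phi(2\pi Q_i)=\prod_{l>i}\cos(2\pi Q_i/Q_l)=1-O(Q_i^{-2}).
\]
By \eqref{eq:t2}, condition (U) fails. Hence so does \eqref{eq:SM}, by Lemma \ref{lem:CU} and Theorem \ref{thm:main} (2).
\end{proof}

\end{document}
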